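\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RNP}{{\rm RNP}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Thick families of broken lines in Banach spaces without the Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii proved that every Banach space
failing the Radon-Nikod\'ym property contains a bilipschitz copy of
a thick family of geodesics. We give a short proof of this theorem.
The family is defined in one step: it consists of all broken lines
with given endpoints whose slopes are midpoints of well-separated
pairs of vectors of a bush. No recursive construction and no passage
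to a limit are needed.

\section{Introduction}

The Radon-Nikod\'ym property (\RNP) of a Banach space can be
described in terms of vector measures, martingales, or the geometry
of bounded sets; see \cite{BL00,Bou83,DU77,Pis16}. It is also the
natural hypothesis on the target space in nonembeddability theorems
proved by differentiation \cite{CK09}.\medskip

In 2009 Johnson asked for a description of the \RNP\ which uses only
the metric. Ostrovskii \cite{Ost14a,Ost14b} found one. It is
surveyed in \cite{Ost14d}, and related later work includes
\cite{Ost14c,Gar19,BLP26}. His description rests on the following
notion.

\begin{definition}[\cite{Ost14b}]\label{D:Thick} Let $(M,d)$ be a
metric space, $u,v\in M$, and $L=d(u,v)$. By a {\it $uv$-geodesic}
we mean an isometric embedding $g:[0,L]\to M$ with $g(0)=u$ and
$g(L)=v$. A nonempty set $T$ of $uv$-geodesics is {\it thick} if the
following holds with some $\alpha>0$. Whenever $g\in T$ and
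$t_1,\dots,t_n\in[0,L]$, one can find $\widetilde g\in T$ and
numbers
\[0\le s_1\le q_1\le s_2\le\dots\le s_m\le q_m\le s_{m+1}\le L\]
such that
\begin{itemize}
\item[(a)] each of $t_1,\dots,t_n$ is among $q_1,\dots,q_m$;
\item[(b)] $\widetilde g(q_i)=g(q_i)$ for $1\le i\le m$;
\item[(c)] $\sum_{i=1}^{m+1}d(g(s_i),\widetilde g(s_i))\ge\alpha$.
\end{itemize}
In particular, $\widetilde g$ differs from $g$ and visits the
prescribed points $g(t_1),\dots,g(t_n)$.
\end{definition}

Our aim is to simplify the proof of the main result of
\cite{Ost14b}.

\begin{theorem}[\cite{Ost14b}]\label{T:Main} Let $X$ be a Banach
space failing the \RNP. Then some metric space $M_X$ which contains
a thick family $T_X$ of geodesics has a bilipschitz embedding into
$X$.
\end{theorem}

The converse was known earlier. We quote it for context and do not
use it in the proof.

\begin{theorem}[\cite{Ost14a}]\label{T:Converse} No thick family of
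geodesics has a bilipschitz embedding into a Banach space with the
\RNP.
\end{theorem}

\begin{corollary}[\cite{Ost14b}] The Banach spaces failing the \RNP\
are exactly those which contain a bilipschitz copy of a thick family
of geodesics.
\end{corollary}

The proof of Theorem \ref{T:Main} in \cite{Ost14b} starts from a
bounded bush and builds, by a recursion with two stages at each
level, broken lines indexed by the infinite binary tree. An estimate
of their mesh gives a limit curve along each branch, and the family
is obtained by pasting pieces of these limits. To check thickness,
the prescribed points are covered by short intervals and the branch
is changed outside these intervals. Gartland \cite{Gar19} refined
this construction to obtain a stronger conclusion: an inverse limit
of graphs which satisfies a Poincar\'e inequality.\medskip

We keep the starting point of \cite{Ost14b} and one of its ideas,
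the averaging of a vector of the bush with its successors. There
these averages are the directions of auxiliary broken lines, used
only to pass from one level of the recursion to the next. Our
observation is that the set of {\it all} broken lines with such
directions and with fixed endpoints is already thick. So the
recursion, the limits and the pasting step can be dropped. The
covering argument is not needed either, since any point of a broken
line may be declared a vertex. We have not found this observation in
the literature.\medskip

All Banach spaces are regarded as real ones; this affects neither
the metric nor the \RNP. All convex combinations are finite.

\section{Proof of the main result}

Like \cite{Ost14b}, we rely on the classical fact that a space
without the \RNP\ contains a bounded bush (\cite[p.~111]{BL00},
\cite[Theorem 2.3.6]{Bou83}). We need only the set of vectors of the
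bush, scaled to lie in the unit ball, so the following form
suffices. Its short derivation from non-dentability is recalled in
Remark \ref{R:Dent}.

\begin{theorem}[\cite{BL00,Bou83}]\label{T:Bush} If a Banach space
$H$ fails the \RNP, then there are $\ep>0$ and a nonempty subset $B$
of the closed unit ball of $H$ such that each $a\in B$ is a convex
combination
\begin{equation}\label{E:Bush}
a=\sum_{j=1}^k\lambda_ja_j,\qquad\hbox{where } a_j\in B\hbox{ and }
\|a_j-a\|\ge\ep\hbox{ for all }j.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:Main}] Let $H$ be a closed
subspace of codimension one in $X$, and let $M_X=\mathbb{R}\oplus H$
with the norm $\|(t,z)\|=\max\{|t|,\|z\|\}$. This space is linearly
isomorphic to $X$, so it is enough to find a thick family in it. The
space $H$ fails the \RNP, since otherwise $\mathbb{R}\oplus H$ would
have it (Radon-Nikod\'ym derivatives can be taken coordinatewise).
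Let $B\subset H$ and $\ep$ be as in Theorem \ref{T:Bush}, and put
\[D=\left\{\frac{a+b}2:~a,b\in B,~\|a-b\|\ge\ep\right\}.\]
Call a continuous map $f:[p,q]\to H$ {\it admissible} if $[p,q]$ can
be cut into finitely many intervals on each of which $f$ is affine
with slope (that is, derivative) in $D$. We claim:

\begin{itemize}
\item[$(*)$] {\it For all $p<q$, $z\in H$ and $a\in B$ there is an
admissible $f:[p,q]\to H$ with $f(p)=z$ and $f(q)=z+(q-p)a$.}
\end{itemize}

\noindent Indeed, \eqref{E:Bush} gives
\begin{equation}\label{E:Mid}
a=\sum_{j=1}^k\lambda_j\,\frac{a+a_j}2,\qquad\hbox{where }
\frac{a+a_j}2\in D.
\end{equation}
So we start at $z$ and, for $j=1,\dots,k$ in turn, move with slope
$(a+a_j)/2$ for time $\lambda_j(q-p)$.\medskip

Fix $c\in B$. Let $T_X$ be the set of all curves
\[g(t)=(t,f(t)),\qquad f:[0,1]\to H\hbox{ admissible},\quad
f(0)=0,\quad f(1)=c.\]
This set is nonempty by $(*)$. Since $D$ lies in the unit ball,
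admissible maps are $1$-Lipschitz, and hence
$\|g(t)-g(s)\|=|t-s|$. Thus $T_X$ consists of geodesics joining
$(0,0)$ to $(1,c)$.\medskip

To check thickness, take $g(t)=(t,f(t))$ in $T_X$ and
$t_1,\dots,t_n\in[0,1]$. Choose a partition $0=q_1<\dots<q_m=1$
containing $t_1,\dots,t_n$ and all break points of $f$. For
$2\le i\le m$ let $\ell_i$ be the length and $s_i$ the midpoint of
$[q_{i-1},q_i]$; put $s_1=0$ and $s_{m+1}=1$.

On $[q_{i-1},q_i]$ the map $f$ has a constant slope $(a+b)/2$, where
$a,b\in B$ depend on $i$ and $\|a-b\|\ge\ep$. Apply $(*)$ with $a$
on the first half of this interval and with $b$ on the second half.
We get an admissible map $\widetilde f$ on $[q_{i-1},q_i]$ with
\begin{align*}
\widetilde f(q_{i-1})&=f(q_{i-1}),\\
\widetilde f(s_i)&=f(q_{i-1})+\tfrac{\ell_i}2\,a,\\
\widetilde f(q_i)&=f(q_{i-1})+\tfrac{\ell_i}2\,a+\tfrac{\ell_i}2\,b=f(q_i).
\end{align*}
Its deviation from $f$ at the midpoint is
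\begin{equation}\label{E:Dev}
\|\widetilde f(s_i)-f(s_i)\|=\frac{\ell_i}2\left\|a-\frac{a+b}2\right\|
\ge\frac{\ep}4\,\ell_i.
\end{equation}
These pieces agree with $f$ at $q_1,\dots,q_m$, so together they
form an admissible map $\widetilde f$ on $[0,1]$ going from $0$ to
$c$. Therefore $\widetilde g(t)=(t,\widetilde f(t))$ belongs to
$T_X$, and conditions (a) and (b) of Definition \ref{D:Thick} hold.
Since $\sum_{i=2}^m\ell_i=1$, adding the inequalities \eqref{E:Dev}
gives (c) with $\alpha=\ep/4$.
\end{proof}

\begin{remark} Since $M_X$ is $X$ with an equivalent norm, we also
recover the renorming statement which concludes \cite{Ost14b}. Some
versions of Definition \ref{D:Thick} (see \cite{Gar19}) require in
addition that the family be closed under switching from one geodesic
to another at a common point. Our $T_X$ meets this requirement,
because restrictions and concatenations of admissible maps are
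admissible.
\end{remark}

\begin{remark} Identity \eqref{E:Mid} says that $B$ lies in the
convex hull of $D$. One cannot in general arrange that $B\subset D$:
this would produce a bounded infinite $(\ep/2)$-tree, and some
spaces without the \RNP\ contain no such trees \cite{BR80}. The
weaker inclusion is enough because the definition of thickness puts
no condition on the values of $\widetilde g$ between the points
$q_i$ and $s_i$.
\end{remark}

\begin{remark}\label{R:Dent} Here is the standard proof of Theorem
\ref{T:Bush}, based on an idea of Davis and Phelps \cite{DP74}. By
Rieffel's theorem (\cite{Rie67}; see also \cite[Chapter V]{DU77}), a
space $H$ without the \RNP\ contains a nonempty bounded set $K$
which is not dentable. This means that, for some $\delta>0$, each
$x\in K$ lies in the closed convex hull of
$\{y\in K:\|y-x\|\ge\delta\}$. Let $B=\{x+z:x\in K,~\|z\|<1\}$.
Given such a point $a=x+z$, write $x=\sum_j\lambda_jx_j+e$, where
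the sum is a convex combination of points $x_j\in K$ with
$\|x_j-x\|\ge\delta$, and $\|e\|<\min\{\delta/2,\,1-\|z\|\}$. Then
the points $a_j=x_j+z+e$ belong to $B$, $a=\sum_j\lambda_ja_j$, and
$\|a_j-a\|\ge\delta/2$. It remains to scale $B$ into the unit ball.
\end{remark}

\section{Acknowledgements}

The passage to a hyperplane, the renorming which turns broken lines
into geodesics, and identity \eqref{E:Mid}, together with its use to
create deviations, are taken from Ostrovskii \cite{Ost14b}. The
maximum norm on $\mathbb{R}\oplus H$ is a convenient variant of his
renorming. As far as we recall it is also used by Gartland
\cite{Gar19}, and we claim no novelty for it.

\end{document}
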